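\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\ch}{\mathfrak{C}_0}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Ghilb}{G\textnormal{-Hilb}\,\A^3}
\newcommand{\Gig}{G\textnormal{-ig}}
\newcommand{\ty}[1]{\textnormal{\texttt{#1}}}

\title{Walls for $G$-Hilb via Minimal Monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
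\maketitle

\begin{abstract}
For a finite abelian group $G\subset\SL_3(\C)$, the $G$-Hilbert scheme is the moduli space
attached to one chamber of stability parameters for the McKay quiver. Wormleighton classified
the walls of this chamber by combining a recursive algorithm based on Reid's recipe with the
Fourier--Mukai description of chambers due to Craw--Ishii. We give a short proof of the
classification that uses neither. Starting from the toric fan of $G$-Hilb and the definition of
the chamber, we argue directly with the monomials of least weight in each character space.
\end{abstract}

\noindent\emph{2020 Mathematics Subject Classification:} 14E16; 14M25; 16G20

\section{Introduction}

Let $G\subset\SL_3(\C)$ be a finite abelian subgroup. A $G$-cluster is a $G$-invariant finite
subscheme of $\A^3$ whose coordinate ring is the regular representation. Nakamura~\cite{Nak}
proved that the moduli space $\Ghilb$ of $G$-clusters is a crepant resolution of $\A^3/G$, and
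Craw--Reid~\cite{CR} described its toric fan. By Ito--Nakajima~\cite{IN} it is also a moduli space
of representations of the McKay quiver that are $\theta$-stable in the sense of King~\cite{King},
for $\theta$ in a certain chamber $\ch$. Each wall of $\ch$ induces a contraction of $\Ghilb$, and
the wall is given one of the Types \ty{0}--\ty{III} according to what is contracted
\cite{CI,Wil}. The purpose of this paper is to give a simpler proof of Wormleighton's
classification of these walls \cite[Theorem~4.17]{W}.

\begin{Theorem}[Theorem~\ref{thm:main} and Proposition~\ref{prop:quot}]\label{thm:intro}
The walls of $\ch$ consist of
\begin{itemize}\itemsep=0pt
\item one Type \ty{I} wall for each exceptional $(-1,-1)$-curve,
\item one Type \ty{III} wall for each generalised long side,
\item at least one Type \ty{0} wall for each compact irreducible exceptional divisor, having that
divisor as its unstable locus,
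\item further Type \ty{0} walls, each given by the quotient inequality of a connected compact
divisor that parameterises a rigid quotient.
\end{itemize}
Every primitive contraction of $\Ghilb$ of Type \ty{I} or \ty{III} is induced by a wall of the
same type.
\end{Theorem}

The words ``compact'' and ``primitive'' are implicit in \cite{W}, as is the fact that a divisor can
give two walls; see \cite[Examples~4.5 and~4.6]{W}.

The proof in \cite{W} has three layers. The first is the work of Craw--Ishii \cite{CI}, who use the
derived equivalence of \cite{BKR} to list enough inequalities to cut out $\ch$ and to analyse the
Type \ty{0} walls. The second is the unlocking procedure, which computes the set $\Gig(C)$ of
characters in the inequality of a curve $C$. It is verified separately for five classes of curves,
using Craw's relations between tautological bundles \cite{Craw}. The third is a recursive
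elimination of redundant inequalities.

We use none of these. Apart from standard toric geometry, our inputs are the description of the
fan in Theorem~\ref{thm:cr} and the basic GIT recalled in Section~\ref{sec:git}. We do not reprove
the unlocking procedure, because we never need to know which characters lie in $\Gig(C)$.

The idea is as follows. The chamber is defined by inequalities $\sum_{\rho\in S}\theta(\rho)>0$,
where $S$ is the set of characters in a submodule of a $G$-cluster. A set $S$ that is minimal
among those containing a given character $\chi$ automatically defines a wall. So we first
determine what an arbitrary wall can look like, and then produce the required walls by choosing
$\chi$. For a $(-1,-1)$-curve, the following comparison identifies the wall obtained.

\begin{Proposition}[Proposition~\ref{prop:key}]
Let $C$ be a $(-1,-1)$-curve marked with $\chi$ by Reid's recipe. If $C'$ is a compact toric curve
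with $\chi\in\Gig(C')\subset\Gig(C)$, then $C'=C$.
\end{Proposition}

For instance, when $G=\frac1{30}(25,2,3)$ the three curves marked with $5$ give the sets
$\{5,7,9,11\}$, $\{5,7,8,11\}$ and $\{5,8,11,14\}$ \cite[Example~4.6]{W}, none of which contains
another.

Several ingredients come from earlier work. Testing necessity by asking whether one inequality is
contained in another is the method of \cite[Proposition~4.4]{W}. The absence of Type \ty{II} walls,
the structure of Type \ty{0} walls and the last sentence of Theorem~\ref{thm:intro} are originally
results of Craw--Ishii \cite{CI}, which we prove again. Deducing rigidity from the embedding of the
quiver in a real torus is an idea of Craw--Ishii and of Ishii--Ueda \cite[Sections~10--11]{IU}, and
Section~\ref{sec:zero} is a short variant of it. The weight functions of Section~\ref{sec:taut} are
Logvinenko's maximal shifts \cite{Log08}; see also \cite{CMT}. Walls of the special form
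$\theta(\rho)=0$ have been studied by derived methods for dimer models \cite{BCQ} and for nonabelian
groups \cite{CLY}. What is new here is the direct treatment of curves in Section~\ref{sec:comp} and
the use of minimal sets in place of a list of inequalities.

\section{The resolution $G$-Hilb}

\subsection{Setup}

Choose coordinates $x,y,z$ in which $G$ is diagonal. Every statement below also holds after
permuting them. We write $\rho_0$ for the trivial character, and $\rho m$ for the product of a
character $\rho$ with the character of a monomial $m$. Let $M$ be the lattice of invariant Laurent
monomials, $N\supset\Z^3$ its dual, and $\Delta=\conv(e_1,e_2,e_3)$ the junior simplex. For
$s\in\R^3$ put $s(x^ay^bz^c)=as_1+bs_2+cs_3$.

\begin{Theorem}[{\cite{Nak}, \cite[Theorems~1.1 and~1.2]{CR}}]\label{thm:cr}
The scheme $Y=\Ghilb$ is the smooth toric variety of a unimodular triangulation of $\Delta$ with
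vertices in $N$. This is obtained by partitioning $\Delta$ into \emph{regular triangles}, whose
sides lie on lines through the corners $e_i$, and tessellating each regular triangle by equally
spaced lines parallel to its three sides.
\end{Theorem}

A vertex $v$ gives a divisor $D_v$, which is compact exactly when $v$ is interior to $\Delta$. A
triangle $\tau$ gives an affine chart with a fixed point, also denoted $\tau$. By a \emph{curve} we
mean a compact toric curve, and we identify it with its edge. A \emph{boundary curve} is one that
lies on a side of a regular triangle.

\subsection{Tautological bundles and minimal monomials}\label{sec:taut}

For $p\in Y$ let $F_p$ be the coordinate ring of the corresponding cluster. Its $\rho$-eigenspace
is the fibre of the tautological line bundle $\mR_\rho$, and each monomial of character $\rho$ is a
section of $\mR_\rho$. The ring $F_\tau$ has a monomial basis $\Gamma_\tau$, closed under taking
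factors, with one element $r_{\rho,\tau}$ of each character. For nonzero $s\in\R^3_{\ge0}$ put
\[
h_\rho(s)=\min\{s(m)\colon m\text{ a monomial of character }\rho\},
\]
and call a monomial \emph{$s$-minimal} if it attains this minimum for its own character. Factors of
an $s$-minimal monomial are $s$-minimal, and \emph{no minimal monomial is divisible by $xyz$}. The
set of $s$ at which a given monomial is minimal is closed and convex.

The section $r_{\rho,\tau}$ generates $\mR_\rho$ on the chart of $\tau$. So $m/r_{\rho,\tau}$ is
regular there for every $m$ of character $\rho$, which means that $h_\rho(s)=s(r_{\rho,\tau})$ for
$s\in\tau$. Hence $m$ vanishes along $D_v$ to order $v(m)-h_\rho(v)$. If $p$ lies in the orbit of
the open cell containing $s$, it follows that the monomials that are nonzero in $F_p$ are the
$s$-minimal ones.

The McKay quiver has an arrow $\alpha\colon\rho\to\rho t$ for each character $\rho$ and each
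variable $t$. We view it as the map $\mR_\rho\to\mR_{\rho t}$ given by multiplication by $t$. It
vanishes along $D_v$ to order
\[
\alpha(v)=h_\rho(v)+v(t)-h_{\rho t}(v)\in\Z_{\ge0}.
\]
A \emph{face} is a cycle of three arrows using each variable once. The orders around a face add up
to $v(xyz)=1$, so exactly one arrow of each face vanishes on $D_v$, and it does so to order one.

\begin{Lemma}\label{lem:star}
Suppose the $x$-arrow out of $\rho$ vanishes on $D_v$. If $m$ is $v$-minimal of character $\rho x$,
then $yzm$ is $v$-minimal. In particular $\rho$ has a $v$-minimal monomial $y^jz^l$ with $j,l\ge1$.
\end{Lemma}

\begin{proof}
We have $h_\rho(v)=h_{\rho x}(v)+1-v(x)=v(yzm)$. Being minimal, $yzm$ is not divisible by $x$.
\end{proof}

\subsection{Reid's recipe and $G$-igsaw pieces}\label{sec:rr}

Let $C=[v,w]$ be a curve, with adjacent triangles $\tau=\conv(u,v,w)$ and $\tau'=\conv(u',v,w)$.
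Define $\beta\in\Z$ by
\[
u+u'=(2-\beta)v+\beta w.
\]
The normal bundle of $C$ has type $(\beta-2,-\beta)$, so $C$ is a $(-1,-1)$-curve exactly when
$\beta=1$. Put $d_\rho=\deg\mR_\rho|_C$ and $d(C)=(d_\rho)_\rho$. Intersecting $C$ with the divisor
of an arrow $\alpha\colon\rho\to\rho t$ gives
\begin{equation}\label{eq:deg}
d_{\rho t}-d_\rho=\alpha(u)+\alpha(u')-(2-\beta)\alpha(v)-\beta\alpha(w).
\end{equation}

Let $\mu\in M$ be the coordinate on $C$ with $v(\mu)=w(\mu)=0$ and $u(\mu)=1$, and write
$\mu=m'/m$ in lowest terms. We call $m:m'$ the \emph{ratio} of $C$. Reid's recipe \emph{marks} $C$
with the common character $\chi$ of $m$ and $m'$. We then call $C$ a $\chi$-curve, and the union of
all $\chi$-curves is the \emph{$\chi$-chain}. Collinear curves have the same ratio and hence the
same marking.

Comparing the two generators of $\mR_\rho$ at $u$, $v$ and $w$ gives
\begin{equation}\label{eq:jig}
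r_{\rho,\tau'}=\mu^{d_\rho}\,r_{\rho,\tau},\qquad d_\rho\ge0.
\end{equation}
The \emph{total $G$-igsaw piece} of $C$ is $\Gig(C)=\{\rho\colon d_\rho>0\}$. The next lemma is
standard \cite{Craw,Log10,Nak}.

\begin{Lemma}\label{lem:jig}
We have $m\in\Gamma_\tau$, $m'\in\Gamma_{\tau'}$ and $d_\chi=1$; in particular $\chi\ne\rho_0$ and
$d(C)$ is a primitive vector. At an interior point of $C$, the only minimal monomials of character
$\chi$ are $m$ and $m'$. Finally,
\[
\Gig(C)=\chi H,\qquad\text{where } H=\{\text{monomials }n\colon nm\in\Gamma_\tau\}.
\]
\end{Lemma}

\begin{proof}
If $d_\rho>0$ then $m\mid r_{\rho,\tau}$ and $m'\mid r_{\rho,\tau'}$ by \eqref{eq:jig}. This happens
for some $\rho$ because $\Gamma_\tau\neq\Gamma_{\tau'}$, which gives the first claim. A monomial of
character $\chi$ that is minimal inside $C$ is minimal at $v$ and $w$, so it is $m\mu^k$ for some
$k$, and then $k\in\{0,1\}$. If $m\mid r_{\rho,\tau}$ then $r_{\rho,\tau}\notin\Gamma_{\tau'}$, so
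$d_\rho>0$.
\end{proof}

\begin{Definition}[{\cite[Definitions~4.12 and~4.14]{W}}]
A \emph{generalised long side} is a $\chi$-chain that consists of boundary curves and has its ends
on $\partial\Delta$, other than three lines meeting at a trivalent vertex. On each of its straight
segments, the last curve reached from the corner of $\Delta$ is called \emph{final}.
\end{Definition}

\subsection{Inequalities for $\ch$}\label{sec:git}

The stability space $\Theta$ consists of the $\Q$-valued functions on characters with sum zero. We
use the coordinates $\theta(\rho)$ for $\rho\ne\rho_0$. For a nonempty set $S$ of nontrivial
characters, let $1_S$ be its indicator vector, let $Q\ni\rho_0$ be its complement, and put
$\theta(S)=\sum_{\rho\in S}\theta(\rho)$. Let $U_S\subset Y$ be the common zero locus of the arrows
from $S$ to $Q$. It is closed and torus-invariant, and $xyz$ vanishes on it. For $p\in U_S$ the
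eigenspaces indexed by $S$ form a submodule $S_p\subset F_p$, with quotient $Q_p$. We call $S$
\emph{admissible} if $U_S\ne\emptyset$. For example, $\Gig(C)$ is admissible by
Lemma~\ref{lem:jig}.

We use the following definitions and basic facts from GIT; see \cite{King} and
\cite[Sections~2.1, 3.1 and~3.2]{CI}. The chamber $\ch$ is the set of parameters for which every
cluster is stable:
\[
\ch=\{\theta\in\Theta\colon\theta(S)>0\text{ for all admissible }S\}.
\]
A \emph{wall} is a facet of its closure. For general $\theta$ in a wall there is a projective
morphism from $Y$ to the moduli space of $\theta$-semistable representations. It identifies
S-equivalent clusters, and it pulls an ample class back to $\bigotimes\mR_\rho^{\theta(\rho)}$. The
\emph{contraction induced by the wall} is the resulting map onto the normalisation of the image. It
is therefore the toric morphism that erases the edges with $\sum d_\rho\theta(\rho)=0$.

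A contraction, or a wall inducing it, has Type \ty{0} if it is an isomorphism and Type \ty{I} if
its exceptional locus is one-dimensional. It has Type \ty{II} or \ty{III} if its exceptional locus
is a prime divisor mapped to a point or a curve respectively. A projective contraction of $Y$ over
$\A^3/G$ is \emph{primitive} if it has relative Picard number one. It is then toric, being defined
by a nef line bundle.

By Farkas' lemma, the walls are cut out by the equations $\theta(S)=0$ for those admissible $S$
such that $1_S$ is not a nonnegative combination of the indicator vectors of other admissible sets.
We call these \emph{wall sets}, and we call $U_S$ the \emph{unstable locus} of the wall.

\begin{Lemma}\label{lem:wall}
\textup{(a)} The wall of a wall set $S$ contracts a curve $C$ if and only if $d(C)=1_S$.

\textup{(b)} If $S$ is a wall set and $p\in U_S$, then the arrows within $S$ that are nonzero at $p$
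connect $S$, and likewise for $Q$.

\textup{(c)} If $S$ is minimal among the admissible sets containing a character $\chi$, then $S$ is
a wall set, and $S_p$ is generated by its $\chi$-eigenspace for every $p\in U_S$.
\end{Lemma}

\begin{proof}
(a) The curve is contracted exactly when $d(C)$ is proportional to $1_S$, and both vectors are
primitive and nonnegative.

(b) The connected components of $S$ are admissible and their indicator vectors add up to $1_S$, so
there is only one. The module $Q_p$ is generated by $1$.

(c) A nonnegative combination equal to $1_S$ involves only subsets of $S$. One of them contains
$\chi$ and so equals $S$. The submodule of $S_p$ generated by the $\chi$-eigenspace also gives an
admissible subset containing $\chi$.
\end{proof}

\section{Comparing total $G$-igsaw pieces}\label{sec:comp}

\subsection{Monomials for compact divisors}

Identify monomials with their exponent vectors. For $\rho\ne\rho_0$ and $s$ interior to $\Delta$,
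let $\Pi_\rho(s)$ be the convex hull of the $s$-minimal monomials of character $\rho$. We picture
these sets by projecting them from the origin to the triangle with vertices $x,y,z$.

\begin{Lemma}\label{lem:cross}
If a ray from the origin meets both $\Pi_\rho(s)$ and $\Pi_\rho(s')$, it meets them in the same
point. If this point is written as a convex combination of monomials of character $\rho$, then
those with positive coefficient are both $s$-minimal and $s'$-minimal.
\end{Lemma}

\begin{proof}
If $\xi\in\Pi_\rho(s)$ and $\lambda\xi\in\Pi_\rho(s')$, then $s(\xi)\le\lambda s(\xi)$ and
$\lambda s'(\xi)\le s'(\xi)$. So $\lambda=1$. The second claim follows from $s(\xi)=h_\rho(s)$ and
$s'(\xi)=h_\rho(s')$.
\end{proof}

We call $\psi$ a \emph{socle character} of a compact divisor $D_v$ if all three arrows out of $\psi$
vanish on $D_v$. Any $\psi$ maximising $h_\psi(v)$ is one. These are the characters marking $D_v$
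in Reid's recipe \cite[Section~9]{CI}, although we will not need this.

\begin{Lemma}\label{lem:socle}
A socle character $\psi$ of $D_v$ is nontrivial, marks no curve, and is not a socle character of
any other compact divisor.
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem:star}, $\psi$ has $v$-minimal monomials $n_{xy}$, $n_{xz}$, $n_{yz}$ involving
exactly the indicated variables. So $\psi\neq\rho_0$, and the projection of $\Pi_\psi(v)$ meets all
three open sides of the triangle.

Suppose $\psi$ marks a curve. We may take its ratio to be $x^a:y^bz^c$ with $b,c\ge0$. The
projections of the segments $[x^a,y^bz^c]$ and $[n_{xy},n_{xz}]$ meet. By Lemma~\ref{lem:cross},
$n_{xy}$ or $n_{xz}$ is minimal inside the curve, contradicting Lemma~\ref{lem:jig}.

Suppose $\psi$ is also a socle character of $D_{v'}$. Every line misses one of the open sides of
the triangle, so no line separates the projections of $\Pi_\psi(v)$ and $\Pi_\psi(v')$. Their
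interiors therefore overlap. By Lemma~\ref{lem:cross} the two polygons lie in the same plane, so
their normal vectors $v$ and $v'$ agree.
\end{proof}

\subsection{Boundary curves}

We keep the notation of Section~\ref{sec:rr}. A curve lies on a line through $e_1$ exactly when its
ratio has the form $y^b:z^c$. In that case we name its ends so that $w\in[e_1,v)$, and we call $v$
the \emph{outer end}.

\begin{Lemma}\label{lem:bdry}
Let $C$ be a $\chi$-curve with $m=y^b$ and $m'=z^c$, and let $x^k$ be the largest power of $x$ in
$H$. Then $\chi x^{k+1}\in\Gig(C)$ and $\beta=1-d_{\chi x^{k+1}}\le0$.
\end{Lemma}

\begin{proof}
Put $\rho=\chi x^k$. Then $r_{\rho,\tau}=x^ky^b$, so \eqref{eq:jig} forces $d_\rho=1$ and
$r_{\rho,\tau'}=x^kz^c$. The $z$-arrow into $\rho$ vanishes at $\tau$ but not at $\tau'$, so it
vanishes on $D_u$. Likewise the $y$-arrow into $\rho$ vanishes on $D_{u'}$. Each shares a face with
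the $x$-arrow $\alpha$ out of $\rho$, so $\alpha(u)=\alpha(u')=0$.

Let $r=r_{\rho x,\tau}$. By the choice of $k$ we have $r=y^jz^l$, and $l<c$ because
$z^c\notin\Gamma_\tau$. At the vertices of $\tau$ the order of $\alpha$ is given by the linear form
$s\mapsto s(x^{k+1}y^b/r)$. This is positive at $e_1$ and nonnegative at $v$, so $\alpha(w)=1$. If
$\alpha(v)=1$ then \eqref{eq:deg} gives $d_{\rho x}=-1$, which is impossible. So $\alpha(v)=0$, and
\eqref{eq:deg} gives $\beta=1-d_{\rho x}$.

If $j<b$, then $z^c\cdot x^{k+1}y^b/r$ is a monomial divisible by $xyz$, and it is $v$-minimal
because $z^c$ is and $\alpha(v)=0$. Hence $j\ge b$, that is, $\rho x\in\Gig(C)$.
\end{proof}

\begin{Corollary}\label{cor:dict}
For a curve $C$ the following are equivalent: $C$ is a $(-1,-1)$-curve; its ratio involves all three
variables; $C$ is not a boundary curve.
\end{Corollary}

\begin{proof}
The first condition implies the second by Lemma~\ref{lem:bdry}. The second implies the third
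because boundary curves lie on lines through corners. A curve inside a regular triangle is a
diagonal of the parallelogram $\tau\cup\tau'$, so it has $\beta=1$.
\end{proof}

\begin{Lemma}\label{lem:pure}
If $x^a$ is $v$-minimal then it is minimal on $\conv(v,e_2,e_3)$. If $v$ is an interior vertex and
$x^a,y^b,z^c$ are $v$-minimal of character $\chi\neq\rho_0$, then the curves with $d_\chi>0$ make up
the three segments $[v,e_i]$.
\end{Lemma}

\begin{proof}
The monomial $x^a$ has weight zero at $e_2$ and $e_3$, so the first claim holds by convexity. In
the second situation it gives $h_\chi(s)=\min(as_1,bs_2,cs_3)$, which bends exactly along the three
segments.
\end{proof}

\subsection{$(-1,-1)$-curves}

\begin{Proposition}\label{prop:key}
Let $C$ be a $(-1,-1)$-curve marked with $\chi$. If $C'$ is a curve with
$\chi\in\Gig(C')\subset\Gig(C)$, then $C'=C$.
\end{Proposition}

\begin{proof}
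By Corollary~\ref{cor:dict} we may take $m=x^a$ and $m'=y^bz^c$ with $a,b,c\ge1$.

\emph{Step 1: the shape of $H$.} If $d_\rho\ge2$, then $\mu r_{\rho,\tau}$ is a monomial that is
minimal along $C$ and divisible by $mm'$, hence by $xyz$. So all $d_\rho\le1$, and every $n\in H$
has both $nm\in\Gamma_\tau$ and $nm'\in\Gamma_{\tau'}$. For any variable $t$, the monomial $tn$
divides $nm$ or $nm'$. So one of $\Gamma_\tau$, $\Gamma_{\tau'}$ contains both $tn$ and $H$. As
these bases contain each character only once,
\begin{equation}\label{eq:hook}
\text{if $n,n'\in H$ and $tn$ has the same character as $n'$, then $tn=n'$.}
\end{equation}

\emph{Step 2: the ratio of $C'$.} Write $\Gig(C')=\chi'H'$ as in Lemma~\ref{lem:jig}, and
$\chi'=\chi n_0$ with $n_0\in H$. Induction on the degree, using \eqref{eq:hook}, gives
$n_0H'\subset H$. Since $\chi\in\Gig(C')$, the set $n_0H'$ contains $1$. So $n_0=1$, $\chi'=\chi$
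and $H'\subset H$.

If the ratio of $C'$ omitted a variable $t$, Lemma~\ref{lem:bdry} would give $t^k\in H'$ such that
$t^{k+1}$ is not in $H'$ but has the character of an element of $H'$. This contradicts
\eqref{eq:hook}. So $C'$ is a $(-1,-1)$-curve, and Step~1 applies to it as well. The ratios of $C$
and $C'$ each project to a segment from a vertex of the triangle to an interior point of the
opposite side. Two such segments from different vertices cross, which Lemmas~\ref{lem:cross}
and~\ref{lem:jig} forbid. So both start at $x$, and by Lemma~\ref{lem:cross} the ratio of $C'$ is
$x^a:y^{b'}z^{c'}$ with $b',c'\ge1$.

\emph{Step 3: the position of $C'$.} Every point $s$ of $C\cup C'$ has $s_1>0$. Rescale so that
$s_1=1$. Then
\begin{equation}\label{eq:anti}
\text{if $s,s'\in C\cup C'$ satisfy $s_2\le s_2'$ and $s_3\le s_3'$, then $s=s'$.}
\end{equation}
Indeed, if $s'\in C$, say, then $a\le bs_2+cs_3\le bs_2'+cs_3'=a$ because $x^a$ is $s$-minimal.

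Let $z^l$ be the largest power of $z$ in $H'$. By \eqref{eq:hook} for $C'$ we have
$\chi z^{l+1}\notin\Gig(C')$. The $z$-arrow out of $\chi z^l$ thus has negative degree on $C'$, so
it vanishes on $D_v$ for one end $v$ of $C'$. By Lemma~\ref{lem:star}, $\chi z^l$ has a $v$-minimal
monomial $x^iy^j$ with $j\ge1$. As $z^l\in H'\subset H$, the monomial $x^az^l$ is minimal on all of
$C\cup C'$. So $a+ls_3\le i+js_2$ there, with equality at $v$. Subtracting, every $s\in C$ satisfies
\[
l(s_3-v_3)\le j(s_2-v_2).
\]
If $s_2<v_2$ this forces $s_3<v_3$, contradicting \eqref{eq:anti}. So $s_2\ge v_2$. Exchanging $y$
and $z$ gives an end $w$ of $C'$ with $s_3\ge w_3$, and then $s_2\le w_2$ by \eqref{eq:anti}. Hence
some point of $C'$ has second coordinate $s_2$, and by \eqref{eq:anti} this point is $s$. So
$C\subset C'$, and the two edges coincide.
\end{proof}

\section{Walls of $\ch$}

We first describe an arbitrary wall, according to whether or not it contracts a curve. We then
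show that the expected walls exist.

\subsection{Type \ty{0} walls}\label{sec:zero}

In this subsection $S$ is a wall set of Type \ty{0}. Points $p\in U_S$ with isomorphic $S_p$ and
isomorphic $Q_p$ are S-equivalent on the wall, and the map from $Y$ to the semistable moduli space
is finite. Therefore
\begin{equation}\label{eq:finite}
\text{only finitely many $p\in U_S$ give the same pair $(S_p,Q_p)$ up to isomorphism.}
\end{equation}

\begin{Lemma}\label{lem:divisor}
The locus $U_S$ is a union of divisors $D_v$.
\end{Lemma}

\begin{proof}
Trivialise the bundles $\mR_\rho$ near $p\in U_S$, so that arrows become functions. Let
$\mathbf a$ be the vector of arrows from $S$ to $Q$, and $\mathbf b$ the vector of arrows from $Q$
to $S$. They have the same length $k$, because each variable permutes the characters.

The relations saying that $x,y,z$ commute are the partial derivatives of the cubic
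$\sum\pm\alpha\alpha'\alpha''$, summed over the faces with sign given by the cyclic order of the
variables. A face meeting both $S$ and $Q$ has one arrow in $\mathbf a$, one in $\mathbf b$, and one
within $S$ or $Q$. So these faces contribute $\mathbf a^{T}A\mathbf b$, where $A$ is a $k\times k$
matrix depending only on the arrows within $S$ and within $Q$. In particular $\mathbf a^TA=0$ and
$A\mathbf b=0$.

At $p$ we have $\mathbf a=0$, so all relations still hold if we replace $\mathbf b(p)$ by any
$\mathbf b'\in\ker A(p)$. For $\mathbf b'$ near $\mathbf b(p)$ the new module is still generated by
its invariant line. So it is a cluster, with the same submodule $S_p$ and quotient $Q_p$. By
Lemma~\ref{lem:wall}(b), an isomorphism between two such modules is scalar on $S_p$ and on $Q_p$,
so their vectors $\mathbf b'$ are proportional. Now \eqref{eq:finite} gives $\dim\ker A(p)\le1$.

Thus some minor of $A$ of size $k-1$ is invertible near $p$. The equation $\mathbf a^TA=0$ then
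expresses all entries of $\mathbf a$ as multiples of one of them. So $U_S$ is locally defined by
one equation.
\end{proof}

\begin{Proposition}\label{prop:zero}
The divisor $U_S$ is compact and connected, and one of the following holds:
\begin{itemize}\itemsep=0pt
\item[\textup{(a)}] $S=\{\psi\}$ and $U_S=D_v$, where $\psi$ is a socle character of $D_v$;
\item[\textup{(b)}] $U_S$ \emph{parameterises a rigid quotient}: there is a monomial ideal $J$ with
$Q_p=\C[x,y,z]/J$ for all $p\in U_S$.
\end{itemize}
\end{Proposition}

\begin{proof}
A walk in the quiver may use arrows in either direction. Its \emph{label} is the Laurent monomial
obtained by multiplying the corresponding variables or their inverses. Let $\Lambda_S$ and
$\Lambda_Q$ be the subgroups of $\overline M=M/\langle xyz\rangle\cong\Z^2$ generated by the labels
of closed walks within $S$ and within $Q$. Let $D_v$ be any component of $U_S$.

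\emph{One of $\Lambda_S$, $\Lambda_Q$ is zero.} The quiver is the quotient by $\overline M$ of the
triangular grid in the plane $\R^3/\R(1,1,1)$. So it is embedded in a real two-torus with first
homology $\overline M$. A closed walk in $S$ is disjoint from a closed walk in $Q$, so their
classes have intersection number zero and are linearly dependent. If both groups are nonzero, they
therefore lie in a common line. Choose a nonzero $\lambda\in\Z^3$ that annihilates $xyz$ and this
line. The one-parameter subgroup $\lambda$ rescales arrows by factors whose product around any
closed walk in $S$ or $Q$ is $1$. So it preserves the isomorphism classes of $S_p$ and $Q_p$. It
acts nontrivially on $D_v$ because $\lambda\notin\R v$. This contradicts \eqref{eq:finite}.

\emph{The divisor $D_v$ is compact.} Suppose $v_1=0$. The orders of the arrows in a cycle of
$x$-arrows add up to zero, so no $x$-arrow vanishes on $D_v$. Then both $S$ and $Q$ are unions of
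such cycles, and both groups are nonzero.

\emph{The case $\Lambda_S=0$.} Let $\tau$ be a triangle containing $v$. On its chart the arrow
$\rho\to\rho t$ is the function $t\,r_{\rho,\tau}/r_{\rho t,\tau}$, and the arrows equal to $1$
connect $S$ by Lemma~\ref{lem:wall}(b). So every arrow within $S$ equals the label of a closed walk
in $S$, which is a power of $xyz$. Hence such an arrow vanishes at $\tau$ only if it vanishes
on $D_v$.

Choose $\psi\in S$ with $h_\psi(v)$ maximal; it is a socle character of $D_v$. If $S\ne\{\psi\}$,
then by connectedness some arrow within $S$ that ends at $\psi$, say the $x$-arrow, does not vanish
on $D_v$. So $x\mid r_{\psi,\tau}$ for every $\tau\ni v$. Take $\tau$ containing
$s=(1-\varepsilon)v+\varepsilon e_1$ for small $\varepsilon>0$. The $v$-minimal monomial $y^jz^l$ of
Lemma~\ref{lem:star} then has $s(y^jz^l)<s(r_{\psi,\tau})$, a contradiction. So $S=\{\psi\}$, and
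$U_S=D_v$ by Lemma~\ref{lem:socle}.

\emph{The case $\Lambda_Q=0$.} All walks in $Q$ from $\rho_0$ to $\rho$ have the same label modulo
$xyz$. Let $q_\rho$ be the unique monomial in this class that is not divisible by $xyz$. For
$p\in U_S$, a monomial that is nonzero in $Q_p$ is the label of a path in $Q$ from $\rho_0$ and is
not divisible by $xyz$. So it is one of the $q_\rho$. Counting dimensions gives
$Q_p=\C[x,y,z]/J$, where $J$ is spanned by all the other monomials.

Let $P$ be the set of $s\in\Delta$ at which, for every $\rho\in Q$, the only minimal monomial of
character $\rho$ is $q_\rho$. We have just seen that the open cell of any orbit in $U_S$ lies in
$P$. Conversely, if $s\in P$ then every factor of an $s$-minimal monomial with character in $Q$ has
character in $Q$, so the corresponding orbit lies in $U_S$. The set $P$ is convex, and hence $U_S$
is connected.
\end{proof}

\subsection{Contractions of curves}

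By Lemmas~\ref{lem:jig} and~\ref{lem:wall}(a), the next result applies to every primitive
contraction and to the contraction of every wall that is not of Type \ty{0}.

\begin{Proposition}\label{prop:tri}
Let $f$ be a toric contraction of $Y$ that contracts at least one curve, and suppose that all the
curves it contracts have the same vector $d$. Then one of the following holds:
\begin{itemize}\itemsep=0pt
\item[\textup{(i)}] $f$ contracts a single $(-1,-1)$-curve, and has Type \ty{I};
\item[\textup{(ii)}] $f$ contracts a divisor to a point, and some entry of $d$ is at least $2$;
\item[\textup{(iii)}] the curves contracted by $f$ are the final curves of one generalised long
side, and $f$ has Type \ty{III}.
\end{itemize}
\end{Proposition}

\begin{proof}
If $f$ contracts a $(-1,-1)$-curve, then (i) holds by Proposition~\ref{prop:key}. So assume that
all contracted curves are boundary curves. By Lemma~\ref{lem:bdry} they have $\beta\le0$. If one of
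them has $\beta<0$, then $d$ has the entry $1-\beta\ge2$. Moreover its outer end $v$ is interior to
$\conv(u,u',w)$, so erasing the edge contracts $D_v$ to a point. This is (ii).

Now assume that all contracted curves have $\beta=0$. Let $C$ be one, with ratio $y^b:z^c$, marking
$\chi$ and outer end $v$. Then $u+u'=2v$, so $D_v$ is ruled with $C$ as a fibre. We determine the
$\chi$-chain.

If $v\in\partial\Delta$, then $v$ lies on the side $[e_2,e_3]$. By Lemma~\ref{lem:pure} we have
$h_\chi(s)=\min(bs_2,cs_3)$, so the $\chi$-chain is $[e_1,v]$.

If $v$ is interior, the other toric fibre of $D_v$ is numerically equivalent to $C$. Its components
are contracted and so each has vector $d$. There is therefore only one, say $C'$, and the edges at
$v$ are $C$, $C'$, $[v,u]$ and $[v,u']$. The relation $u+u'=2v$ and Lemma~\ref{lem:bdry} show that
$v$ is also the outer end of $C'$, so we may assume $C'\subset[e_2,v]$. The marking $\chi'$ of $C'$
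lies in $\Gig(C)$, so $h_{\chi'}(v)\ge h_\chi(v)$, with equality only if $\chi'=\chi$. By symmetry
$\chi'=\chi$. Thus $\chi$ has $v$-minimal monomials $x^a,y^b,z^c$, and by Lemma~\ref{lem:pure} the
curves with $d_\chi>0$ make up the segments $[v,e_i]$. The segment $[v,e_3]$ starts with $[v,u]$,
say. It is collinear with $[v,u']$, which has $d_\chi=0$, so it is not marked with $\chi$. Hence the
$\chi$-chain is $[e_1,v]\cup[v,e_2]$.

In both cases the $\chi$-chain is a generalised long side, and its final curves, the edges at $v$,
are contracted. Any contracted curve $C''$ has $d_\chi=1$, and the generators of $\mR_\chi$ on its
two sides are powers of different variables. By \eqref{eq:jig} they form its ratio, so $C''$ is a
$\chi$-curve. Describing the $\chi$-chain as above, starting from $C''$, shows that the outer end
of $C''$ is $v$. So $f$ erases only the final curves, and it contracts $D_v$ along its ruling.
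\end{proof}

\subsection{Walls from characters}

\begin{Lemma}\label{lem:exist}
Suppose $\chi$ marks a curve, and let $S$ be minimal among the admissible sets containing $\chi$.
Then either the wall of $S$ contracts a $\chi$-curve $C$ with $\Gig(C)=S$, or there is an interior
vertex at which every edge is a $\chi$-curve $C$ with $\Gig(C)\subset S$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem:wall}(c), $S$ is a wall set. If its wall is not of Type \ty{0}, let $C$ be a
contracted curve, so that $\Gig(C)=S$. If it is of Type \ty{0}, then Lemma~\ref{lem:socle} rules
out case (a) of Proposition~\ref{prop:zero}. We then choose $D_v\subset U_S$ and let $C$ be any edge
at $v$; rigidity of the quotient gives $\Gig(C)\subset S$.

In both cases the fixed points $\tau,\tau'$ of $C$ lie in $U_S$, and the monomials $m,m'$ in its
ratio have character in $S$. By Lemma~\ref{lem:wall}(c) we have $r_{\chi,\tau}\mid m$ and
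$r_{\chi,\tau'}\mid m'$. As $m$ and $m'$ are coprime, $r_{\chi,\tau}\ne r_{\chi,\tau'}$. So
$\chi\in\Gig(C)$, which means that $m\mid r_{\chi,\tau}$. Hence $m=r_{\chi,\tau}$, and $C$ is a
$\chi$-curve.
\end{proof}

\subsection{Summary}

\begin{Theorem}\label{thm:main}
Let $G\subset\SL_3(\C)$ be a finite abelian subgroup.
\begin{itemize}\itemsep=0pt
\item[\textup{(1)}] The Type \ty{I} walls of $\ch$ are in bijection with the $(-1,-1)$-curves. Each
contracts exactly the corresponding curve.
\item[\textup{(2)}] The Type \ty{III} walls are in bijection with the generalised long sides. Each
contracts the ruled surface that has the corresponding final curves as fibres.
\item[\textup{(3)}] Every compact irreducible exceptional divisor $D$ has a socle character. For
each such character $\psi$, the equation $\theta(\psi)=0$ defines a Type \ty{0} wall with unstable
locus $D$.
\item[\textup{(4)}] Every other wall has Type \ty{0}, and its unstable locus is a connected compact
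divisor parameterising a rigid quotient.
\item[\textup{(5)}] Every primitive contraction of $\Ghilb$ of Type \ty{I} or \ty{III} is induced by
a wall of that type.
\end{itemize}
\end{Theorem}

\begin{proof}
By Lemma~\ref{lem:wall}(a), each curve is contracted by at most one wall, and case (ii) of
Proposition~\ref{prop:tri} never occurs for a wall. So every wall not of Type \ty{0} falls under
(i) or (iii). For (1) and (2) it remains to prove existence.

Let $C$ be a $(-1,-1)$-curve marked with $\chi$, and choose $S\subset\Gig(C)$ minimal among the
admissible sets containing $\chi$. By Proposition~\ref{prop:key}, every curve provided by
Lemma~\ref{lem:exist} equals $C$. An interior vertex has at least three edges, so the first
alternative holds and the wall of $S$ contracts $C$. This proves (1).

Let the $\chi$-chain be a generalised long side. Suppose it contains every edge at an interior
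vertex $v$. These are boundary curves lying on at least two lines, so $\chi$ has $v$-minimal
monomials $x^a,y^b,z^c$. By Lemma~\ref{lem:pure}, $v$ is trivalent and the chain consists of the
three lines meeting there, which the definition excludes. So Lemma~\ref{lem:exist} gives a wall
contracting a $\chi$-curve. This is a boundary curve, so the wall falls under (iii) for the given
chain. This proves (2).

If $\psi$ is a socle character of $D$, then $\{\psi\}$ is admissible, and it is a wall set by
Lemma~\ref{lem:wall}(c). A curve contracted by this wall would be marked with $\psi$, contradicting
Lemma~\ref{lem:socle}. So the wall has Type \ty{0}. Its unstable locus is a union of compact
divisors by Proposition~\ref{prop:zero}, and so equals $D$ by Lemma~\ref{lem:socle}. This proves
(3), and (4) now follows from Proposition~\ref{prop:zero}.

Finally, a primitive contraction of Type \ty{I} or \ty{III} falls under (i) or (iii) of
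Proposition~\ref{prop:tri}. It therefore erases the same edges as the contraction of the wall
given by (1) or (2), and the two morphisms coincide.
\end{proof}

\subsection{Quotient inequalities}

Theorem~\ref{thm:main} is now proved. In \cite[Proposition~2.6]{W} the walls in part (4) are also
written in terms of curves: the \emph{quotient inequality} of a divisor is $\theta(S)>0$, where $S$
is the union of the sets $\Gig(C)$ over its curves. For completeness we recover this form too.

\begin{Proposition}\label{prop:quot}
If $S$ is the wall set of a wall in Theorem~\textup{\ref{thm:main}(4)}, then
$S=\bigcup_{C\subset U_S}\Gig(C)$.
\end{Proposition}

\begin{proof}
We are in the case $\Lambda_Q=0$ of Proposition~\ref{prop:zero} and keep its notation. The convex
set $P$ is open in the plane, being a union of open stars of interior vertices. Fix one such vertex
$v$. Rigidity gives $\Gig(C)\subset S$ for all $C\subset U_S$. Suppose that some $\rho\in S$ lies in
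none of these sets. As $U_S$ is connected, $r_{\rho,\tau}\in J$ is then the same for all
$\tau\in U_S$. So some minimal generator $g\neq xyz$ of $J$ lies in $\Gamma_\tau$ for all
$\tau\in U_S$.

The minimal generators of $J$ other than $xyz$ lie on three staircases, one in each coordinate
plane, joined at pure powers $x^a,y^b,z^c$. Make them the vertices of a cycle $O$, whose edges are
the least common multiples of consecutive generators. Let $O(s)$ be the subgraph formed by the
$s$-minimal vertices and edges. It has three properties.
\begin{itemize}
\item \emph{$O(v)=O$.} An edge in the $yz$-plane has the form $yzq\in J$ with $q\notin J$. Its
character is in $S$, since otherwise $q/x$ would label a walk in $Q$ from $\rho_0$, and $yzq$ would
be one of the $q_\rho$. So the $x$-arrow out of this character vanishes on $D_v$, and
Lemma~\ref{lem:star} applies.
\item \emph{$O(\tau)$, the part of $O$ in $\Gamma_\tau$, is connected for $\tau\in U_S$.} The
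generators dividing a given monomial of $\Gamma_\tau\cap J$ lie in a single component of $O(\tau)$.
So the components split $S_\tau$ as a direct sum, and Lemma~\ref{lem:wall}(b) applies.
\item \emph{$O(s)\ne O$ for $s\in\partial P$.} Some $q\notin J$ has the same character and
$s$-weight as a different monomial $n$. After cancelling common factors we may assume that
$x\mid n$ and $x\nmid q$. Then $yzq$ divides an edge of $O$. It is not $s$-minimal, because it has
the same weight as $yzn$, a multiple of $xyz$.
\end{itemize}

Let $s$ lie on the arc $\partial P\cap\conv(v,e_2,e_3)$. Choose a triangle $\tau\ni s$ whose
interior meets the interior of $P\cap\conv(v,e_2,e_3)$. Then $\tau\in U_S$, and
$x^a\in\Gamma_\tau$ by Lemma~\ref{lem:pure}. So the forest $O(s)\supset O(\tau)$ contains a unique
path $\gamma_x$ from $g$ to $x^a$. Since $O(s')\subset O(s)$ for $s'$ near $s$, this path is constant
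along the arc. Define $\gamma_y$ and $\gamma_z$ in the same way.

At the point $s\in\partial P\cap[v,e_3]$ the whole staircase from $x^a$ to $y^b$ is minimal, because
it is minimal at $v$ and at $e_3$. It lies in the forest $O(s)$ together with $\gamma_x$ and
$\gamma_y$, so it equals $\gamma_y-\gamma_x$ as a $1$-chain. Adding the three such equations shows
that the cycle $O$ is zero as a $1$-chain, a contradiction.
\end{proof}

\section{Future directions}

The argument suggests two questions.
\begin{itemize}\itemsep=0pt
\item Lemma~\ref{lem:wall}(c) applies equally to the chamber of cyclic modules for a consistent dimer
model, whereas Section~\ref{sec:comp} depends on having three variables. Does
Proposition~\ref{prop:key} have an analogue for the jigsaw pieces of \cite{CHT}?
\item Can the polygons $P$ arising from the walls in Theorem~\ref{thm:main}(4) be characterised
directly in terms of the triangulation?
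\end{itemize}

\end{document}
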